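# Exact bounds for commutators of dilated floor functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lagarias and Richman classified the pairs $(\alpha,\beta)$ for which $\lfloor\alpha\lfloor\beta x\rfloor\rfloor-\lfloor\beta\lfloor\alpha x\rfloor\rfloor\ge0$ for all real $x$. We classify the pairs for which this commutator is at least $-k$, for every integer $k\ge0$. For dilations of equal sign we parametrize the isolated solutions bijectively. We also give a complete criterion for shifted floor functions with dilations of arbitrary signs. Finally, we determine the range of the unshifted commutator and prove that all the solution sets are closed.

## 1. Known results and new results

Put
$$K_{\alpha,\beta}(x)=\lfloor\alpha\lfloor\beta x\rfloor\rfloor-\lfloor\beta\lfloor\alpha x\rfloor\rfloor,\qquad S_k=\{(\alpha,\beta)\in\mathbb R^2:K_{\alpha,\beta}(x)\ge-k\text{ for all }x\in\mathbb R\}.$$
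Since $K_{\alpha,\beta}(0)=0$ and $K_{\beta,\alpha}=-K_{\alpha,\beta}$, the sets $S_0\subset S_1\subset\cdots$ encode all constant upper and lower bounds for the commutator.

### Previous work

Lagarias, Murayama and Richman [1] determined when $K_{\alpha,\beta}$ vanishes identically. Lagarias and Richman determined $S_0$, for positive and mixed signs in [2] and for negative signs in [3]. The main theorem of [3] says that, for $a,b>0$, one has $(-a,-b)\in S_0$ exactly when one of the following holds. Here $m\ge0$ and $n,r\ge1$ are integers, and $p,q\ge1$ are coprime integers.

- (i) $mab+nb=a$.
- (ii) $a=q/p$ and $b\le1/p$.
- (iii\*) $a=q/p$ and $\frac1b=p\left(1+\frac1r\left(\frac mp+\frac nq-1\right)\right)$.

They deduced from their classification that $S_0$ is closed. Family (iii\*) is redundant, and they deferred the problem of listing its isolated ("sporadic") points without repetition.

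Kulhanek, McDonough and Ponomarenko [4] studied bounds for $K_{\alpha,\beta}$, with a full solution for integer dilations and partial results for real ones. Bényi and Ćurgus [5] pointed out that the precise range of the commutator had not been addressed beyond [1]. Their results in [5, 6] concern a different function, $\lfloor\alpha^2n\rfloor-\lfloor\alpha\lfloor\alpha n\rfloor\rfloor$. To my knowledge, $S_k$ has not been classified for any $k\ge1$.

### The classification at every level

A **relation** for nonzero reals $(a,b)$ is a triple $(l,m,n)\in\mathbb Z^3$ with
$$\frac la+\frac mb=n.$$
The relations form a group $L(a,b)$. It has rank $2$ if $a,b$ are both rational, and rank $0$ or $1$ otherwise.

For integers $(l_1,l_2;m_1,m_2;n_1,n_2)$, put
$$M=l_2m_1+l_1m_2,\qquad N=l_2n_1+l_1n_2,\qquad D=n_1m_2-n_2m_1.$$
We call this list a **sextuple** if
$$l_1,l_2\ge1,\qquad 0\le n_2<n_1,\qquad\gcd(M,N,D)=1.$$
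It has **type $-$** if $0\le m_1<m_2$, and **type $+$** if $1\le m_1\le m_2$. In either case $M,N,D>0$, and we say that it **represents** $(a,b)=(M/D,M/N)$.

**Theorem 1 (negative dilations).** *Let $k\ge0$ be an integer and let $a,b>0$. If $b\le k$, then $(-a,-b)\in S_k$. If $b>k$, then $(-a,-b)\in S_k$ if and only if at least one of the following holds.*

- **(A⁻)** *There is a relation with $l\ne0$, $m,n\ge0$ and $(b-k)\max(m/b,n)\le1$.*
- **(B⁻)** *The pair $(a,b)$ is represented by a sextuple of type $-$ with $M-kN<l_1+l_2$.*

*Every rational solution with $b>k$ comes from exactly one sextuple in* (B⁻). *The isolated points of $S_k$ in the open negative quadrant correspond bijectively to the sextuples in* (B⁻) *with*
$$n_1(M-kN)>N\quad\text{and}\quad m_2(M-kN)>M.\tag{1}$$

The membership criterion for $k=0$ is the main theorem of [3]; see Section 4.

**Theorem 2 (positive dilations).** *Let $k\ge0$ be an integer and let $a,b>0$. If $b\le k$, then $(b,a)\in S_k$. If $b>k$, then $(b,a)\in S_k$ if and only if at least one of the following holds.*

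- **(A⁺)** *There is a relation for $(a,b)$ with $m\ge1$, $n\ge0$ and $(b-k)\max(m/b,n)\le1$.*
- **(B⁺)** *The pair $(a,b)$ is represented by a sextuple of type $+$ with $M-kN\le l_1+l_2$.*

*The isolated points of $S_k$ in the open positive quadrant correspond bijectively to the sextuples in* (B⁺) *satisfying* (1).

The positive quadrant contains no isolated points of $S_0$. We will see that it contains infinitely many isolated points of $S_k$ for every $k\ge1$.

### Arbitrary signs and shifts

The study of shifted floor functions was suggested in [1, §3]. Let $\alpha\beta\ne0$, $\gamma,\delta\in\mathbb R$ and $k\in\mathbb Z$. Set $F(x)=\lfloor\alpha x+\gamma\rfloor$ and $G(x)=\lfloor\beta x+\delta\rfloor$, and consider
$$F(G(x))-G(F(x))\ge-k\quad\text{for all }x\in\mathbb R.\tag{2}$$
Put
$$h=\max(\alpha,0)+\max(-\beta,0),\qquad c=h-\alpha\delta+\beta\gamma,\qquad\Delta=c-\gamma+\delta-k.$$
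Thus $h=0$ exactly when $\alpha<0<\beta$. For commensurable reals $x,y$, let $\gcd(x,y)$ be the positive generator of $x\mathbb Z+y\mathbb Z$.

**Theorem 3.** *If $\Delta\le0$, then* (2) *holds. Suppose $\Delta>0$.*

**(a)** *If $L(\alpha,\beta)=0$, then* (2) *fails.*

**(b)** *Suppose $L(\alpha,\beta)$ has rank one, with generator $(l,m,n)$. Put $\theta=mc/\beta-n\gamma$. Then* (2) *fails if and only if one of the following holds:*

1. *An element of $\theta+\mathbb Z$ lies strictly between the least and the greatest of $0$, $m\Delta/\beta$, $n\Delta$.*
2. *$l=0$ and $n\delta\in\mathbb Z$.*
3. *$h=0$, $n=0$ and $\theta\in\mathbb Z$.*
4. *$h=0$, and some integers $i,j$ satisfy $\alpha(i-\delta)=\beta(j-\gamma)$ and $\beta j+\delta\in\mathbb Z$.*

**(c)** *Suppose $\alpha,\beta$ are rational. Put $g_1=\gcd(\alpha,\beta)$, $g_2=\gcd(\alpha,1)$ and $g_3=\gcd(\beta,1)$. Let*

- *$r_1$ be the least positive element of $c+g_1\mathbb Z$, or the least nonnegative one if $h=0$;*
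- *$r_2$ be the least positive element of $-\gamma+g_2\mathbb Z$;*
- *$r_3$ be the least nonnegative element of $\delta+g_3\mathbb Z$.*

*Then* (2) *holds if and only if*
$$\Delta-r_1-r_2-r_3\notin g_1\mathbb Z_{\ge0}+g_2\mathbb Z_{\ge0}+g_3\mathbb Z_{\ge0}.$$

The coordinate axes lie in every $S_k$, so these theorems determine $S_k$ in the whole plane. Theorems 4 and 5 below give extreme values and the range of $K_{\alpha,\beta}$. Theorem 6 shows that every $S_k$ is closed.

The idea of translating the inequality into a subgroup avoiding a planar region, and of passing to the closure for irrational parameters, comes from [2, 3]. Here the region is a single triangle, which lets us use the classical construction of Farey parents. Our proofs do not use the classifications in [2, 3].

## 2. Reduction to a triangle

**Lemma 1.** *Inequality* (2) *fails if and only if there are integers $i,j,z$ with*
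$$u:=c+\alpha i-\beta j>0,\qquad v:=z-\alpha i-\gamma>0,\qquad w:=\beta j-z+\delta-k\ge0.\tag{3}$$
*When $h=0$, the first inequality is to be read as $u\ge0$. In all cases $u+v+w=\Delta$.*

*Proof.* Let
$$I=\{\beta t-\alpha s:0\le s,t<1\}.$$
This is an interval of length $|\alpha|+|\beta|$. Its left endpoint is $-h$, and this endpoint belongs to $I$ exactly when $h=0$.

We have $(G(x),F(x))=(i,j)$ exactly when $\beta x+\delta=i+s$ and $\alpha x+\gamma=j+t$ with $s,t\in[0,1)$. Eliminating $x$ shows that the pair $(i,j)$ occurs if and only if
$$u-h=\alpha(i-\delta)-\beta(j-\gamma)\in I.\tag{4}$$
The corresponding value of the commutator is $\lfloor\alpha i+\gamma\rfloor-\lfloor\beta j+\delta\rfloor$. It is less than $-k$ exactly when some integer $z$ satisfies
$$\alpha i+\gamma<z\le\beta j+\delta-k.$$
So failure of (2) gives a solution of (3).

Conversely, take a solution of (3). If $u-h\notin I$, then $u-h$ lies to the right of $I$. Changing $i$ by one in the appropriate direction lowers $u$ by $|\alpha|$, raises $v$, and preserves $w$. Since $I$ has length greater than $|\alpha|$, finitely many such steps give (4). Hence (2) fails. ∎

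For nonzero $a,b$, let
$$\Gamma(a,b)=\{(ai-bj,\ z-ai):i,j,z\in\mathbb Z\}\subset\mathbb R^2.$$
This group is generated by $(a,-a)$, $(b,0)$ and $(0,1)$. Testing on these generators shows that the linear forms which are integer-valued on $\Gamma(a,b)$ are exactly
$$\psi(u,v)=\frac mb\,u+nv,\qquad(l,m,n)\in L(a,b).$$
The form determines its relation, since $l=a(n-m/b)$.

We use Kronecker's theorem in the following standard form: the closure of a subgroup of $\mathbb R^2$ consists of the points at which all linear forms that are integer-valued on the subgroup take integer values. It gives the following alternatives.

**Lemma 2.**

- *If $L(a,b)=0$, then $\Gamma(a,b)$ is dense in $\mathbb R^2$.*
- *If $L(a,b)$ has rank one and $\psi$ is the form of a generator, then $\Gamma(a,b)$ lies in the lines $\psi=t$, $t\in\mathbb Z$, and is dense in each of them.*
- *If $a,b$ are rational, then $\Gamma(a,b)$ is a lattice, and the forms of the relations constitute its dual lattice.*

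## 3. Proof of Theorems 1 and 2

Fix $a,b>0$. Write $\Gamma=\Gamma(a,b)$, $d=b-k$ and $H(u,v)=u+v$. Define
$$Q^-=\{u>0,\ v>0\},\qquad T^-=Q^-\cap\{H\le d\},$$
$$Q^+=\{u>0,\ v\ge0\},\qquad T^+=Q^+\cap\{H<d\}.$$

Apply Lemma 1 with $\gamma=\delta=0$. For both $(\alpha,\beta)=(-a,-b)$ and $(\alpha,\beta)=(b,a)$, we have $c=h=b$ and $\Delta=d$. In the first case $(u,v)$ runs through $\Gamma$. In the second case $(u,w)=(b(i+1)-aj,\ aj-z-k)$ runs through $\Gamma$. Therefore
$$(-a,-b)\in S_k\iff\Gamma\cap T^-=\varnothing,\qquad(b,a)\in S_k\iff\Gamma\cap T^+=\varnothing.\tag{5}$$

We treat both signs together and omit the superscript where possible. If $d\le0$, then $T$ is empty, so assume $d>0$.

### 3.1. Condition (A) is sufficient

The form $\psi$ of a relation in (A) is positive on $Q$. On $T$ we have
$$\psi\le\max(m/b,n)\,H\le\max(m/b,n)\,d\le1.$$
For the sign $-$, the first inequality is strict, because $u,v>0$ and $l\ne0$ gives $m/b\ne n$. For the sign $+$, the second is strict. Thus $0<\psi<1$ on $T$, and $T$ misses $\Gamma$.

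### 3.2. Condition (A) is necessary unless $a,b$ are both rational

Suppose that $a,b$ are not both rational and that $\Gamma\cap T=\varnothing$. By Lemma 2, $L(a,b)$ has rank one. Let $(l,m,n)$ be a generator, with form $\psi$.

The image under $\psi$ of the interior of $T$ is the open interval between the least and the greatest of $0$, $md/b$, $nd$. By Lemma 2 this interval contains no integer. After changing the sign of the generator if necessary, we get
$$m,n\ge0,\qquad d\max(m/b,n)\le1.$$

For the sign $-$, suppose $l=0$. Then $\psi=nH$ has the constant integer value $nd=m-kn$ on the open side $H=d$. This side lies in $T^-$ and meets $\Gamma$ by Lemma 2, a contradiction.

For the sign $+$, suppose $m=0$. Then $\psi$ vanishes on the open side $v=0$, which lies in $T^+$, and we get the same contradiction. So (A) holds in both cases.

### 3.3. Rational parameters

Let $a,b$ be rational, and let $N_0$ be the denominator of $b$. Then $H(\Gamma)=\frac1{N_0}\mathbb Z$, so
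$$\mu=\min\{H(P):P\in\Gamma\cap Q\}$$
exists and is a positive multiple of $1/N_0$. By (5), membership in $S_k$ is equivalent to
$$\mu>d\quad(\text{sign }-),\qquad\mu\ge d\quad(\text{sign }+).\tag{6}$$

**Lemma 3.** *At most one sextuple of the given type represents $(a,b)$. If there is one, then $\mu=(l_1+l_2)/N$. There is one whenever $\mu>1/N_0$.*

*Proof.* Let $P\in\Gamma$ be primitive, with $H(P)>0$. The vectors $e$ for which $(e,P)$ is a positively oriented basis of $\Gamma$ form one coset of $\mathbb ZP$. Exactly one of them satisfies $0\le H(e)<H(P)$. Denote it by $e(P)$.

*The value of $\mu$, and uniqueness.* Suppose a sextuple represents $(a,b)$. Substitution shows that
$$\rho_1=(l_1,m_1,n_1),\qquad\rho_2=(-l_2,m_2,n_2)$$
are relations. Their $2\times2$ minors are $M,N,-D$, which are coprime, so they form a basis of $L(a,b)$. Their forms satisfy
$$l_2\psi_1+l_1\psi_2=NH.\tag{7}$$
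The basis of $\Gamma$ dual to $\psi_1,\psi_2$ is
$$e_1=\tfrac1D(-bn_2,\ m_2),\qquad e_2=\tfrac1D(bn_1,\ -m_1).$$

The inequalities defining the sextuple and its type show that $P=e_1+e_2$ lies in $Q$. They also show that $\psi_1,\psi_2$ are positive on $Q$, and hence at least $1$ on $\Gamma\cap Q$. By (7), $P$ is the unique minimizer of $H$ on $\Gamma\cap Q$, and $\mu=(l_1+l_2)/N$.

Moreover, $\det(e_2,P)=b/D>0$ and $0<H(e_2)=l_1/N<H(P)$. Thus $e_2=e(P)$. So $(a,b)$ determines $P$, then $e_2$ and $e_1$, and then the sextuple.

*Existence.* Suppose $\mu>1/N_0$. Choose $P\in\Gamma\cap Q$ with $H(P)=\mu$. It is primitive by minimality. Put
$$e_2=e(P)=(u_2,v_2),\qquad e_1=P-e_2=(u_1,v_1).$$
If $H(e_2)=0$, then $\mu$ would generate $H(\Gamma)$, contrary to assumption. Hence $0<H(e_i)<\mu$ for $i=1,2$, and neither vector lies in $Q$.

Within the half-plane $H>0$, the vector $e_2$ lies clockwise from $P$ and $e_1$ lies counterclockwise from $P$. Consequently
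$$u_2>0\ge v_2,\qquad v_1>0\ge u_1,$$
with $v_2<0$ for the sign $+$.

Put $\kappa=u_2v_1-u_1v_2>0$. By Lemma 2, the forms dual to $e_1,e_2$ come from a basis $(l_1,m_1,n_1)$, $(-l_2,m_2,n_2)$ of $L(a,b)$. Explicitly,
$$(l_1,m_1,n_1)=\tfrac1\kappa\bigl(aH(e_2),\,-bv_2,\,u_2\bigr),\qquad(l_2,m_2,n_2)=\tfrac1\kappa\bigl(aH(e_1),\,bv_1,\,-u_1\bigr).$$
So $l_1,l_2\ge1$ and $m_1,n_2\ge0$, with $m_1\ge1$ for the sign $+$. Since $P=(u_1+u_2,\ v_1+v_2)\in Q$, we also have $n_1>n_2$ and $m_2\ge m_1$. The last inequality is strict for the sign $-$.

The quotient $\mathbb Z^3/L(a,b)$ is torsion-free, so the minors $M,N,-D$ are coprime. Solving the two relations gives $(a,b)=(M/D,M/N)$. ∎

If (B) holds, then $d=(M-kN)/N$, and Lemma 3 gives (6).

Conversely, assume (6). If $\mu>1/N_0$, Lemma 3 supplies a unique sextuple, and (6) becomes the inequality in (B). Since $d$ is a positive multiple of $1/N_0$, the only remaining case has the sign $+$ and $d=\mu=1/N_0$. There the relation $(0,bN_0,N_0)$ satisfies (A⁺).

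This proves both membership criteria and the uniqueness assertions.

### 3.4. Isolated points

A solution with $b\le k$ is not isolated, since $a$ can vary. We claim that a solution with $b>k$ is non-isolated exactly when it satisfies (A).

Suppose (A) holds. If $l=0$, we can again vary $a$. If $l\ne0$, decrease $b$ slightly and put $a=l/(n-m/b)$. Neither $m(1-k/b)$ nor $n(b-k)$ increases, so (A) persists.

Conversely, let distinct solutions $(a_s,b_s)$ converge to $(a,b)$, where $a>0$ and $b>k$. Whenever these points have relations with $m,n$ bounded, $l=a_s(n-m/b_s)$ is bounded too. The relation is then constant along a subsequence, and is a relation for $(a,b)$. In particular, if infinitely many of the points satisfy (A), then so does the limit.

Otherwise we may assume that all the points satisfy (B). For their sextuples put
$$\omega_1=\frac{l_2}{l_1+l_2},\qquad\omega_2=\frac{l_1}{l_1+l_2}.$$
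By the definitions of $M,N$ and by (B),
$$\omega_i\max(m_i/b_s,n_i)\le\frac N{l_1+l_2}\le\frac1{b_s-k}\qquad(i=1,2).$$
Pass to a subsequence on which both weights converge. If both limits were positive, then $\rho_1,\rho_2$ would be constant along a further subsequence. This is impossible, because they determine the point. So some $\omega_i$ tends to $1$. The corresponding $\rho_i$ is constant along a subsequence and satisfies (A) at the limit. This proves the claim.

It remains to decide when a point in (B) satisfies (A). Both $\rho_1$ and $\rho_2$ meet the sign conditions of (A). Their values of $\max(m/b,n)$ are $n_1$ and $m_2/b$ respectively.

Any relation meeting those sign conditions is $x\rho_1+y\rho_2$ with $x,y\in\mathbb Z$. Its form is positive at $P=e_1+e_2$, so $x+y\ge1$. If $x\ge1$, then
$$n=x(n_1-n_2)+(x+y)n_2\ge n_1.$$
Otherwise $y\ge1$, and
$$m=y(m_2-m_1)+(x+y)m_1\ge m_2.$$
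Hence (A) fails exactly when $dn_1>1$ and $dm_2>b$. These are the inequalities (1), which themselves force $b>k$. Theorems 1 and 2 are proved. ∎

## 4. Level zero, and examples

For $k=0$, condition (A⁻) requires $m\in\{0,1\}$ and $nb\le1$. If $m=0$, it gives family (ii). If $m=1$, then $l<0$ and $nab+|l|b=a$, which is family (i).

The inequality in (B⁻) becomes $l_2(m_1-1)+l_1(m_2-1)<0$, which forces $m_1=0$. We can therefore write the sextuple as
$$(q,\ q(r-1)+n;\ 0,\ r;\ p,\ m),\qquad n\ge1,\quad0\le m<p.$$
With $W=pq-mq-np$, we get $M=qr$, $D=pr$ and $N=pqr-W$. This is the formula in (iii\*).

Since $\gcd(p,q)$ divides $W$, the condition $\gcd(M,N,D)=1$ means that $\gcd(p,q)=\gcd(r,W)=1$. Condition (1) means that $W>0$ and $r\ge2$. This gives the list deferred in [3].

**Corollary.** *The isolated points of $S_0$ in the negative quadrant are*
$$\left(-\frac qp,\ -\frac{qr}{pqr-W}\right),\qquad W=pq-mq-np>0,$$
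*where $p,q,n\ge1$, $m\ge0$, $r\ge2$ and $\gcd(p,q)=\gcd(r,W)=1$. Each point arises from exactly one tuple $(p,q,m,n,r)$.*

Isolated points occur at every level.

- For $k\ge0$ and odd $s\ge3$, put $q=(k+1)s-1$. The sextuple $(q,s;0,2;1,0)$ satisfies (B⁻) and (1). Hence $(-q,-2q/s)$ is isolated in $S_k$.
- For $k,s\ge1$, the sextuple $(ks,1;1,2;s,0)$ satisfies (B⁺) and (1). Hence $\left(2k+\frac1s,\ k+\frac1{2s}\right)$ is isolated in $S_k$.

## 5. Proof of Theorem 3

A solution of (3) has $\Delta=u+v+w>0$. This proves the first assertion.

Now assume $\Delta>0$. By Lemma 1, inequality (2) fails exactly when the coset
$$C=(c,-\gamma)+\Gamma(\alpha,\beta)$$
meets the triangle
$$T=\{u>0,\ v>0,\ u+v\le\Delta\},$$
where $u=0$ is also allowed if $h=0$. Part (a) follows from Lemma 2.

**(b)** Let $\psi=mu/\beta+nv$. The coset $C$ lies in the lines $\psi\in\theta+\mathbb Z$ and is dense in each. So it meets the interior of $T$ exactly in case 1.

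The rest of $T$ consists of the open side $u+v=\Delta$ and, when $h=0$, the open side $u=0$ and the vertex $(0,\Delta)$. If $C$ meets an open side on which $\psi$ is nonconstant, then case 1 already holds. Three possibilities remain.

- The form $\psi$ is constant on $u+v=\Delta$ exactly when $l=0$. In that case $C$ meets this side exactly when $n\Delta-\theta=n(\delta-k)$ is an integer. This is case 2.
- The form $\psi$ is constant on $u=0$ exactly when $n=0$. In that case $C$ meets this side exactly when $\theta\in\mathbb Z$. This gives case 3.
- The vertex belongs to $C$ exactly when $u=w=0$ has a solution in integers $i,j,z$. This gives case 4.

**(c)** We claim that the triples $(u,v,w)$ produced by arbitrary integers $i,j,z$ are exactly those with
$$u\in c+g_1\mathbb Z,\qquad v\in-\gamma+g_2\mathbb Z,\qquad w\in\delta+g_3\mathbb Z,\qquad u+v+w=\Delta.$$
These conditions are necessary by the definitions. Conversely, given such a triple, we need a number $X=\alpha i$ with
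$$X\equiv0\pmod\alpha,\qquad X\equiv u-c\pmod\beta,\qquad X\equiv-v-\gamma\pmod1.$$
Up to sign, the pairwise differences of the residues are $u-c$, $v+\gamma$ and $\delta-k-w$. They are multiples of $g_1,g_2,g_3$ respectively. After clearing denominators, the Chinese remainder theorem for non-coprime moduli supplies $X$. This proves the claim.

The inequalities (3) now say that
$$(u,v,w)=(r_1+x_1g_1,\ r_2+x_2g_2,\ r_3+x_3g_3)$$
with integers $x_i\ge0$. Such a triple has sum $\Delta$ exactly when $\Delta-r_1-r_2-r_3=\sum x_ig_i$. ∎

**Remark.** Every membership problem for a numerical semigroup with three pairwise coprime generators $d_1,d_2,d_3$ occurs in (c). Take
$$\alpha=-d_1/d_3,\quad\beta=-d_1/d_2,\quad\gamma=-s/d_3,\quad\delta=t/d_2\qquad(s,t\in\mathbb Z).$$
After multiplication by $d_2d_3$, the generators become $d_1,d_2,d_3$, and the number tested becomes
$$d_1d_3-d_1-d_2+(d_1+d_2)s+(d_1+d_3)t-d_2d_3k.$$
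This takes every integer value, since $\gcd(d_1+d_2,\ d_1+d_3,\ d_2d_3)=1$.

## 6. The minimum and the range

For $a,b>0$, put $E^-=-\min_xK_{-a,-b}(x)$ and $E^+=-\min_xK_{b,a}(x)$.

**Theorem 4.**

**(a)** *Suppose $a,b$ are not both rational. If $L(a,b)$ has a generator $(l,m,n)$ meeting the sign conditions of* (A$^\pm$), *then*
$$E^\pm=\max\left(0,\left\lceil b-\frac1{\max(m/b,n)}\right\rceil\right).$$
*Otherwise $E^\pm=\lceil b\rceil$.*

**(b)** *Suppose $a$ is rational and $b=M_0/N_0$ in lowest terms. Choose integers $z_0,j_0$ with $z_0N_0-j_0M_0=1$, and put $g_0=\gcd(a,M_0)$. Let $\tau^-$ and $\tau^+$ be the least denominators of fractions in*
$$\left(\frac{bj_0}{g_0},\frac{z_0}{g_0}\right)\quad\text{and}\quad\left(\frac{bj_0}{g_0},\frac{z_0}{g_0}\right],$$
*respectively. Then*
$$E^-=\max\left(0,\left\lfloor\frac{M_0-\tau^-}{N_0}\right\rfloor+1\right),\qquad E^+=\max\left(0,\left\lceil\frac{M_0-\tau^+}{N_0}\right\rceil\right).$$

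*Proof.* The number $E^\pm$ is the least $k\ge0$ for which the pair lies in $S_k$. Part (a) follows from Theorems 1 and 2, because a relation meeting the sign conditions is a positive multiple of a generator meeting them.

For (b), fix an integer $y\ge1$. A point of $\Gamma$ has $H=z-bj=y/N_0$ exactly when $(z,j)\in y(z_0,j_0)+\mathbb Z(M_0,N_0)$. The coordinate $v=z-ai$ of such points runs through the numbers $yz_0-xg_0$ with $x\in\mathbb Z$.

The condition $u>0$ becomes $x/y>bj_0/g_0$. The conditions $v>0$ and $v\ge0$ become $x/y<z_0/g_0$ and $x/y\le z_0/g_0$ respectively. Hence $\mu=\tau^\pm/N_0$, and (6) gives the formulas. ∎

For mixed signs the minimum is determined by Theorem 3. Maxima follow by exchanging the two dilations. The next theorem identifies the remaining values. We use the interval $I$ of Lemma 1, and write $\operatorname{frac}(x)=x-\lfloor x\rfloor$.

**Theorem 5.** *Let $\alpha\beta\ne0$.*

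**(a)** *If $\alpha/\beta$ is irrational, then $K_{\alpha,\beta}$ takes every integer value between its minimum and its maximum.*

**(b)** *If $\alpha/\beta$ is rational, write $g=\gcd(\alpha,\beta)=\alpha i_1-\beta j_1$ with $i_1,j_1\in\mathbb Z$, and put $\lambda=|\alpha\beta|/g$. The range of $K_{\alpha,\beta}$ is the union of the following sets, over the integers $t$ with $tg\in I$:*

- *$\{\lfloor tg\rfloor,\lceil tg\rceil\}$, if $g$ is irrational;*
- *$\{\lfloor tg+\theta_t\rfloor,\ \lfloor tg+\theta_t+1-1/R\rfloor\}$, if $g$ is rational. Here $R$ is the denominator of $\lambda$, and $\theta_t=\operatorname{frac}(Rt\beta j_1)/R$.*

*Proof.* By (4), the range is
$$\{\lfloor\alpha i\rfloor-\lfloor\beta j\rfloor:i,j\in\mathbb Z,\ \alpha i-\beta j\in I\}.$$

(a) Equivalently, the range is the set of values of
$$\Phi(u,v)=\lceil u+v\rceil-\lceil v\rceil$$
at points of $\Gamma(\alpha,\beta)$ with $u\in I$. The value $0$ is attained. Let $y\ne0$ be an integer strictly between two attained values. Since $|\Phi-u|<1$, the number $y$ is interior to $I$.

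If $L(\alpha,\beta)=0$, then $y$ is attained, because $\Phi=y$ near $(y,\frac12)$ and the group is dense.

Otherwise $L(\alpha,\beta)$ has a single generator $(l,m,n)$, and $n\ne0$ because $\alpha/\beta$ is irrational. Put $\sigma=m/(n\beta)$, so that $1-\sigma=l/(n\alpha)$. By Lemma 2 the group is dense in the line $v=-\sigma u$. On this line
$$\Phi=\lceil u-\sigma u\rceil-\lceil-\sigma u\rceil.$$
If $\sigma$ is irrational, then $\sigma y\notin\mathbb Z$, and $\Phi=y$ for all $u$ near $y$. If $\sigma$ is rational, then $\sigma\in\{0,1\}$, since otherwise both dilations would be rational. In that case $\Phi$ is $\lceil u\rceil$ or $\lfloor u\rfloor$, and equals $y$ on a one-sided neighborhood of $y$. So $y$ is attained in either case.

(b) We have $\alpha i-\beta j=tg$ for some integer $t$. For fixed $t$, the number $\beta j$ runs through $t\beta j_1+\lambda\mathbb Z$, and the value of the commutator is $\lfloor tg+\operatorname{frac}(\beta j)\rfloor$.

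If $g$ is irrational, then so is $\lambda$, and these fractional parts are dense in $[0,1)$. This gives the first formula. If $g$ is rational, the fractional parts are $\theta_t+s/R$ for $s=0,\dots,R-1$. They span an interval of length less than one, so $s=0$ and $s=R-1$ give all the values. ∎

Gaps do occur in case (b). For example, the range of $K_{-5,-10/3}$ is $\{-1,0,2,4\}$.

## 7. Closedness

For $k=0$ the following result is due to [2, 3], where it is derived from the classification. The proof here uses only Lemma 1.

**Theorem 6.** *For every integer $k\ge0$, the set $S_k$ is closed in $\mathbb R^2$.*

*Proof.* Let $(\alpha,\beta)\notin S_k$. Then $\alpha\beta\ne0$, and Lemma 1 gives a solution $(i,j,z)$ of (3) with $\gamma=\delta=0$. Since $h=\Delta+k>0$, we have $u,v>0$. These strict inequalities persist under small changes of $(\alpha,\beta)$. The inequality $w=\beta j-z-k\ge0$ also persists if $w>0$ or $j=0$.

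Suppose instead that $w=0$ and $j\ne0$, so that $\beta j\in\mathbb Z$. By Dirichlet's approximation theorem there are integers $s\ge2$ and $s'$ with
$$|s\beta j-s'\alpha|<\min(u,v).$$
Both triples
$$(i\pm s',\ (1\pm s)j,\ z\pm s\beta j)$$
then solve (3) with $w=0$. Their middle entries $j_+$ and $j_-$ have opposite signs.

At any sufficiently close pair $(\alpha',\beta')$, both triples still have $u,v>0$. Their values of $w$ are $(\beta'-\beta)j_\pm$, and at least one of these is nonnegative. By Lemma 1, $(\alpha',\beta')\notin S_k$. So the complement of $S_k$ is open. ∎
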